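\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ra}{\Rightarrow}

\title{A short proof, with a correction, of the diffusion limit\\ for an overloaded X model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perry and Whitt stated a functional central limit theorem (FCLT) for an overloaded many-server X model under fixed-queue-ratio-with-thresholds (FQR-T) routing. Their proof is a long analysis of a fast queue-difference process. We show that the theorem is false as stated: the centering omits the threshold, and a term claimed to be an independent Brownian motion is not one. We then give a short proof of the corrected FCLT, jointly for all seventeen of their processes. The proof rests on the fact that a routing decision does not change the number of customers of either class in the system. It needs no ergodic theory, Poisson equation or coupling, and it does not assume the fluid limit theorem.
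\end{abstract}

\section{Introduction}\label{secIntro}

This paper gives an elementary proof of the many-server \emph{functional central limit theorem} (FCLT) for the overloaded X model under \emph{fixed-queue-ratio-with-thresholds} (FQR-T) routing. The model has two customer classes and two service pools. During an overload, pool 2 takes class-1 customers whenever a weighted difference of the two queues exceeds a threshold.

Perry and Whitt introduced the control in \cite{PW09}, studied its fluid model in \cite{PW11}, and proved convergence to that model in \cite{PW13}. The queue difference moves faster than the other processes, and the fluid model depends on it through an \emph{averaging principle} (AP), as in Hunt and Kurtz \cite{HK94}. The FCLT is Theorem 4 of \cite{PW14}. Its proof there builds on \cite{PW11,PW13} and takes six sections, sixteen lemmas and a separate FCLT for Markov chains with slowly varying rates. We know of no other proof.

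\paragraph{The statement must be corrected.}
Theorem 4 of \cite{PW14} cannot be proved as printed, because it is false (Proposition~\ref{prFalse}). Our Theorem~\ref{thMain} starts from the same assumptions and treats the same seventeen processes. It differs in three ways.
\begin{enumerate}
\item The centering includes the threshold. Without it the scaled queues diverge.
\item The limit law is different. In particular, the fluctuation of the time during which sharing is active is not an independent Brownian motion. An example built from two infinite-server queues shows that no choice of centering rescues the printed law.
\item We make explicit that the fluid queues must stay away from zero. We give the exact condition and prove that it is necessary.
\end{enumerate}

\paragraph{The idea.}
Routing moves a customer from a queue to a server, so it does not change the head count of either class. The two head counts therefore satisfy linear equations in which the routing rule does not appear. Once the queue difference is known to be $o(\sqrt n)$, the head counts determine the state. That \emph{state-space collapse} (SSC) follows by looking back to the last time the difference changed sign. The AP is then read off from the equation for the number of shared customers.

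The ingredients are classical. The last-crossing argument goes back at least to Reiman \cite{R84}; see Atar, Keslassy and Mendelson \cite{AKM19} for SSC in time-varying systems outside heavy traffic. Combining class head counts with SSC is standard for critically loaded many-server systems, as in Gurvich and Whitt \cite{GW09}. The formula in Lemma~\ref{lmPi} is Filippov's rule for sliding motion \cite{F88}, which Gast and Gaujal \cite{GG12} connect to Markov chains with discontinuous drift. The closest general result is the multiscale FCLT of Kang, Kurtz and Popovic \cite{KKP14}, and our limit has the form found there. We do not use their theorem. In its language, our change of variables amounts to noticing that the corrector is a multiple of the queue difference itself. The handling of Poisson processes follows \cite{PTW07}, and we keep the notation and the splitting of service completions used in \cite{PW14}. No result of \cite{PW11,PW13,PW14} is used in our proofs.

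The model is described in \S\ref{secPrelim} and the fluid model in \S\ref{secFluid}. The results are stated in \S\ref{secMain}. We prove the FCLT in \S\ref{secProof} and disprove the original statement in \S\ref{secFalse}. All references to \cite{PW14} are to the arXiv revision dated November 13, 2012.

\section{Preliminaries}\label{secPrelim}

\subsection{Notation}

Let $\cD_k([0,T])$ be the space of right-continuous $\RR^k$-valued paths with left limits, with the Skorohod topology, and let $\Ra$ denote convergence in distribution. Write
\[
\|f\|_t\equiv\sup_{s\le t}|f(s)|,\qquad
w(f,h)\equiv\sup\{|f(t)-f(s)|: s,t\in[0,T],\ |t-s|\le h\}.
\]
For processes on $[0,T]$, the symbols $o(1)$, $o_P(1)$ and $O_P(1)$ refer to the norm $\|\cdot\|_T$. A sequence $f^n$ is \emph{C-tight} if it is $O_P(1)$ and $\lim_{h\downarrow0}\limsup_nP(w(f^n,h)>a)=0$ for every $a>0$. A sequence that converges in distribution to a continuous process is C-tight.

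\subsection{The Model and the Control}

In system $n$, class-$i$ customers arrive in a Poisson process of rate $\lambda_i^n$, and each abandons at rate $\theta_i>0$ while waiting. Pool $j$ has $m_j^n$ agents, each of whom serves class $i$ at rate $\mu_{i,j}>0$. Here $i,j\in\{1,2\}$, and all the clocks are exponential and independent. Let $Q_i^n$ be the class-$i$ queue length and $Z_{i,j}^n$ the number of class-$i$ customers in service in pool $j$. Let $A_i^n$, $U_i^n$ and $S_{i,j}^n$ count arrivals, abandonments and service completions.

The control has ratios $r\equiv r_{1,2}\ge r_{2,1}$ and thresholds $k_{1,2}^n,k_{2,1}^n$. Put
\[
D^n\equiv Q_1^n-k_{1,2}^n-rQ_2^n,\qquad D_{2,1}^n\equiv r_{2,1}Q_2^n-k_{2,1}^n-Q_1^n .
\]
No agent idles while the queue of the agent's own class is nonempty. Suppose that both queues are nonempty. A freed pool-2 agent takes a class-1 customer if $D^n>0$ and $Z_{2,1}^n=0$, and otherwise a class-2 customer. A freed pool-1 agent takes a class-2 customer if $D_{2,1}^n>0$ and $Z_{1,2}^n=0$, and otherwise a class-1 customer. The rule used when a queue is empty will not matter. We abbreviate
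\begin{gather*}
Z^n\equiv Z_{1,2}^n,\quad X^n\equiv(Q_1^n,Q_2^n,Z^n),\quad Q_s^n\equiv Q_1^n+Q_2^n,\quad \chi^n\equiv1_{\{D^n>0\}},\\
p_1\equiv r/(1+r),\qquad p_2\equiv1/(1+r).
\end{gather*}
Assumptions \ref{a1}--\ref{a6} are those of \cite{PW14}, with the same numbers.

\begin{assumption}\label{a1}
There are $\lambda_i,m_i>0$ with $\lambda_i^n=n\lambda_i+o(\sqrt n)$ and $m_i^n=nm_i+o(\sqrt n)$.
\end{assumption}

\begin{assumption}\label{a2}
With $q_i^a\equiv(\lambda_i-\mu_{i,i}m_i)^+/\theta_i$, we have $\theta_1q_1^a>\mu_{1,2}(m_2-\lambda_2/\mu_{2,2})^+$ and $q_1^a>rq_2^a$.
\end{assumption}

\begin{assumption}\label{a3}
The ratios $k_{1,2}^n/c_n$ and $k_{2,1}^n/c_n$ have finite positive limits, where $c_n/n\to0$ and $c_n/\sqrt n\to\infty$.
\end{assumption}

\begin{assumption}\label{a4}
The numbers $r_{1,2}$ and $r_{2,1}$ are positive and rational.
\end{assumption}

\subsection{The Fast-Time-Scale Process}

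For $\gamma=(q_1,q_2,z)\in\RR^3$ define the affine functions
\begin{align*}
\psi(\gamma)&\equiv\mu_{1,2}z+\mu_{2,2}(m_2-z),\\
\delta_-(\gamma)&\equiv\lambda_1-\mu_{1,1}m_1-\theta_1q_1-r\big(\lambda_2-\theta_2q_2-\psi(\gamma)\big),\\
\delta_+(\gamma)&\equiv\delta_-(\gamma)-(1+r)\psi(\gamma).
\end{align*}
For $\gamma\in[0,\infty)^2\times[0,m_2]$, the \emph{fast-time-scale process} (FTSP) is the irreducible Markov chain $D$ on $\mathbb Z+r\mathbb Z$ whose jumps $+1$, $-r$, $-1$ and $+r$ have the respective rates
\[
\lambda_1,\qquad\lambda_2,\qquad\mu_{1,1}m_1+\theta_1q_1+\psi(\gamma)1_{\{D>0\}},\qquad\theta_2q_2+\psi(\gamma)1_{\{D\le0\}}.
\]
Its drift is $\delta_+(\gamma)$ when $D>0$ and $\delta_-(\gamma)$ when $D\le0$. Let $\bA$ be the set of these $\gamma$ for which $q_1=rq_2$ and the FTSP is positive recurrent. For $\gamma\in\bA$, let $\pi(\gamma)$ be the stationary probability that $D>0$. We need only one fact about the FTSP.

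\begin{lemma}[zero mean drift]\label{lmPi}
On $\bA$ we have $\pi\psi=p_2\delta_-$ and $\delta_+<0<\delta_-$.
\end{lemma}

\begin{proof}
Run the FTSP in stationarity. Its jumps and rates are bounded, so $D(1)-D(0)$ is integrable, with mean $\pi\delta_++(1-\pi)\delta_-=\delta_--(1+r)\pi\psi$. With $f_a(y)\equiv(y\wedge a)\vee(-a)$, the variable $f_a(D(1))-f_a(D(0))$ has mean zero and is dominated by $|D(1)-D(0)|$. Letting $a\to\infty$ gives $\delta_-=(1+r)\pi\psi$, and hence $\delta_+=-(1+r)(1-\pi)\psi$. Finally, $\psi>0$, and $0<\pi<1$ by irreducibility.
\end{proof}

From now on $\pi$ denotes the function $p_2\delta_-/\psi$ wherever $\psi>0$.

\section{The Fluid Model}\label{secFluid}

The fluid path $x=(q_1,q_2,z)$ of \cite{PW14} solves
\begin{equation}\label{ode}
\dot q_1=\lambda_1-\mu_{1,1}m_1-\theta_1q_1-\pi\psi,\qquad
\dot q_2=\lambda_2-\theta_2q_2-\psi+\pi\psi,\qquad
\dot z=\pi\psi-\mu_{1,2}z,
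\end{equation}
with $\pi$ and $\psi$ evaluated at $x(t)$. Put $q_s\equiv q_1+q_2$ and $(z_{1,1},z_{1,2},z_{2,1},z_{2,2})\equiv(m_1,z,0,m_2-z)$.

\begin{assumption}\label{a5}
Almost surely $Z_{2,1}^n(0)=0$ and $Q_i^n(0)>a_n$ for $i=1,2$, where $a_n/c_n$ has a limit in $(0,\infty]$. Also $X^n(0)/n\Ra x(0)\in\bA$, with $x(0)$ deterministic, and $D^n(0)$ converges in distribution to a finite random variable.
\end{assumption}

\begin{assumption}\label{a6}
We have $x(t)\in\bA$ for all $t\ge0$.
\end{assumption}

By Lemma~\ref{lmPi} we may replace $\pi\psi$ by $p_2\delta_-$ in \eqref{ode}. This gives an \emph{affine} differential equation on all of $\RR^3$. Every solution of it keeps $q_1-rq_2$ constant and satisfies
\begin{equation}\label{fluidHeads}
\dot q_1+\dot z=\lambda_1-\theta_1q_1-\mu_{1,1}m_1-\mu_{1,2}z,\qquad
\dot q_2-\dot z=\lambda_2-\theta_2q_2-\mu_{2,2}(m_2-z).
\end{equation}

The control holds $Q_1^n-rQ_2^n$ near $k_{1,2}^n$, so we center at the solution with the same offset. Let $\kappa_n\equiv k_{1,2}^n/n$, and let $x^n=(q_1^n,q_2^n,z^n)$ solve the affine equation with $x^n(0)=x(0)+\kappa_n(p_2,-p_2,0)$. This is the shifted fluid model of \cite{PW11} with shift $\kappa_n$. Define $q_s^n$ and $z_{i,j}^n$ from $x^n$ as above. Then
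\begin{equation}\label{shift}
q_1^n-rq_2^n=\kappa_n,\qquad q_s^n(0)=q_s(0),\qquad z^n(0)=z(0),\qquad x^n=x+\kappa_ng,
\end{equation}
where $g$ is a smooth function that does not depend on $n$. Write $\pi_t,\psi_t$ for the values of $\pi,\psi$ at $x(t)$, and $\pi_t^n,\psi_t^n$ for their values at $x^n(t)$. On any $[0,T]$ the latter are defined for large $n$, and they converge uniformly to the former, together with their time derivatives.

\section{The Main Results}\label{secMain}

\subsection{The FCLT}

For $i,j=1,2$, the seventeen scaled processes are
\begin{equation}\label{scaled}
\begin{aligned}
\hat A_i^n(t)&\equiv\frac{A_i^n(t)-n\lambda_it}{\sqrt n},&
\hat U_i^n(t)&\equiv\frac{U_i^n(t)-n\theta_i\int_0^tq_i^n\,ds}{\sqrt n},\\
\hat S_{i,j}^n(t)&\equiv\frac{S_{i,j}^n(t)-n\mu_{i,j}\int_0^tz_{i,j}^n\,ds}{\sqrt n},\quad&
\hat Z_{i,j}^n&\equiv\frac{Z_{i,j}^n-nz_{i,j}^n}{\sqrt n},\\
\hat Q_i^n&\equiv\frac{Q_i^n-nq_i^n}{\sqrt n},&
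\hat Q_s^n&\equiv\hat Q_1^n+\hat Q_2^n,\\
\hat D^n&\equiv\frac{D^n}{\sqrt n},&
\hat I^n(t)&\equiv\sqrt n\int_0^t(\chi^n(s)-\pi_s^n)\,ds.
\end{aligned}
\end{equation}
These are the processes of \cite{PW14} with $x^n$ in place of $x$. Let $\hat Z^n\equiv\hat Z_{1,2}^n$, and let $Y^n$ be the column vector $(\hat Q_s^n,\hat Z^n)$. By \eqref{shift}, $Y^n(0)$ is the same under either centering.

Table~\ref{tab} lists the nine types of transition that occur during the overload. A type $i2+$ or $i2-$ is a class-$i$ service completion in pool 2 after which the agent takes a customer of class 1 or class 2, respectively.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
type $\ell$ & jump of $X^n$ & rate $\beta_\ell^n$ & fluid rate $v_\ell$\\
\hline
$a1$ & $(1,0,0)$ & $\lambda_1^n$ & $\lambda_1$\\
$a2$ & $(0,1,0)$ & $\lambda_2^n$ & $\lambda_2$\\
$u1$ & $(-1,0,0)$ & $\theta_1Q_1^n$ & $\theta_1q_1$\\
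$u2$ & $(0,-1,0)$ & $\theta_2Q_2^n$ & $\theta_2q_2$\\
$11$ & $(-1,0,0)$ & $\mu_{1,1}m_1^n$ & $\mu_{1,1}m_1$\\
$12+$ & $(-1,0,0)$ & $\chi^n\mu_{1,2}Z^n$ & $\pi\mu_{1,2}z$\\
$12-$ & $(0,-1,-1)$ & $(1-\chi^n)\mu_{1,2}Z^n$ & $(1-\pi)\mu_{1,2}z$\\
$22+$ & $(-1,0,1)$ & $\chi^n\mu_{2,2}(m_2^n-Z^n)$ & $\pi\mu_{2,2}(m_2-z)$\\
$22-$ & $(0,-1,0)$ & $(1-\chi^n)\mu_{2,2}(m_2^n-Z^n)$ & $(1-\pi)\mu_{2,2}(m_2-z)$\\
\hline
\end{tabular}
\caption{Arrivals, abandonments and service completions. The fluid rates are evaluated along $x$.}\label{tab}
\end{table}

Let $B_\ell$ be nine independent standard Brownian motions. Put $\Lambda_\ell(t)\equiv\int_0^tv_\ell\,ds$ and $W_\ell\equiv B_\ell\circ\Lambda_\ell$, and set
\begin{equation}\label{xi}
W_{i2}\equiv W_{i2+}+W_{i2-},\qquad W_{21}\equiv0,\qquad\xi_i\equiv W_{ai}-W_{ui}-W_{i1}-W_{i2}.
\end{equation}
Thus $\xi_i$ is the noise in the class-$i$ head count. Let $\xi$ be the column vector $(\xi_1,\xi_2)$, and let
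\[
\cM\equiv\begin{pmatrix}-(p_1\theta_1+p_2\theta_2)&\mu_{2,2}-\mu_{1,2}\\ p_1p_2(\theta_2-\theta_1)&-(p_2\mu_{1,2}+p_1\mu_{2,2})\end{pmatrix},\qquad
\cP\equiv\begin{pmatrix}1&1\\p_2&-p_1\end{pmatrix}.
\]

\begin{theorem}[FCLT]\label{thMain}
Suppose that Assumptions \ref{a1}--\ref{a6} hold and that $Y^n(0)\Ra Y(0)$ in $\RR^2$. Fix $T>0$, and suppose that
\begin{equation}\label{pos}
\sqrt n\,\min_{t\le T}q_2^n(t)\to\infty,
\end{equation}
as is the case whenever $q_s>0$ on $[0,T]$. Then the processes in \eqref{scaled} converge jointly in distribution in $\cD_{17}([0,T])$ to the following continuous limit. The pair $Y=(\hat Q_s,\hat Z)$ is the unique solution of
\begin{equation}\label{Y}
Y(t)=Y(0)+\int_0^t\cM Y(s)\,ds+\cP\xi(t),
\end{equation}
where $Y(0)$ is independent of the $B_\ell$. The other components are
\begin{gather}
\hat Q_i=p_i\hat Q_s,\qquad\hat D=\hat Z_{1,1}=\hat Z_{2,1}=0,\qquad\hat Z_{1,2}=-\hat Z_{2,2}=\hat Z,\label{states}\\
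\hat A_i=W_{ai},\qquad\hat U_i=W_{ui}+\theta_i\int_0^\cdot\hat Q_i\,ds,\qquad\hat S_{i,j}=W_{ij}+\mu_{i,j}\int_0^\cdot\hat Z_{i,j}\,ds,\label{counts}\\
\hat I(t)=\int_0^t\frac{d\hat L(s)}{\psi_s}\equiv\frac{\hat L(t)}{\psi_t}+\int_0^t\hat L(s)\frac{\dot\psi_s}{\psi_s^2}\,ds,\label{I}
\end{gather}
where $\hat L$ is defined by
\begin{equation}\label{L}
\hat Z(t)=\hat Z(0)-\int_0^t[\pi_s\mu_{2,2}+(1-\pi_s)\mu_{1,2}]\hat Z(s)\,ds+W_{22+}(t)-W_{12-}(t)+\hat L(t).
\end{equation}
Conversely, if \eqref{pos} fails, then so does this convergence.
\end{theorem}

The hypotheses force $q_s(0)>0$, since otherwise $\hat Q_s^n(0)>2a_n/\sqrt n\to\infty$. Condition \eqref{pos} can therefore fail only if the fluid queues later touch zero. When they do not, the theorem holds for every $T$, which is convergence on $[0,\infty)$.

\subsection{Relation to the Original Statement}

Theorem 4 of \cite{PW14} asserts convergence on $[0,\infty)$ with $x$ in place of $x^n$ and without \eqref{pos}. In our notation, its limit satisfies \eqref{states}, the first row of \eqref{Y}, and \eqref{L}. But it takes
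\begin{equation}\label{PW}
\hat L(t)=B\Big(\int_0^t\psi_s^2\,\sigma^2(x(s))\,ds\Big),\qquad B\text{ a Brownian motion independent of the }W_\ell,
\end{equation}
where $\sigma^2(\gamma)$ is the variance constant in the central limit theorem for $\int_0^t1_{\{D>0\}}\,ds$ under the FTSP. It also asserts that $\hat A_i$, $\hat U_i$, $\hat S_{i,j}$ and $\hat I$ are independent time-changed Brownian motions.

\begin{proposition}[failure of the original statement]\label{prFalse}
\leavevmode
\begin{enumerate}
\item[(a)] Under Assumptions \ref{a1}--\ref{a6}, with centering at $x$, the vector $(\hat Q_1^n,\hat Q_2^n,\hat D^n)$ never converges.
\item[(b)] There are systems satisfying all the hypotheses of Theorem~\ref{thMain} for which no deterministic centering gives the limit specified by \eqref{states}, the first row of \eqref{Y}, \eqref{L} and \eqref{PW}.
\end{enumerate}
\end{proposition}

\begin{remark}[what is retained]
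Both integral equations of \cite{PW14} remain true as identities. The clock in \eqref{PW} is also the quadratic variation of our $\hat L$. Indeed, the martingale part of $\hat L$ is $p_2\xi_1-p_1\xi_2-W_{22+}+W_{12-}$, whose variance rate is
\begin{equation}\label{sigma}
p_2^2(\lambda_1+\mu_{1,1}m_1+\theta_1q_1+\pi\psi)+p_1^2(\lambda_2+\theta_2q_2+(1-\pi)\psi).
\end{equation}
The FTSP has drift $(1+r)\psi(\pi-1_{\{D>0\}})$. Hence $\psi\int_0^t(1_{\{D>0\}}-\pi)\,ds$ equals $p_2$ times the martingale part of $D$, less the stochastically bounded term $p_2(D(t)-D(0))$. By the ergodic theorem and the martingale central limit theorem, $\psi^2\sigma^2$ equals \eqref{sigma}. What \eqref{PW} misses is the drift of $\hat L$ and its dependence on the $W_\ell$.
\end{remark}

\subsection{The Stationary Case}

\begin{corollary}[FCLT about a constant fluid path]\label{corStat}
If $x$ is constant, then \eqref{pos} holds for every $T$ and $Y$ is a bivariate Ornstein--Uhlenbeck process. Its stationary law is normal with mean zero, and its covariance matrix $\Sigma$ solves
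\[
\cM\Sigma+\Sigma\cM^{\top}=-2\begin{pmatrix}\lambda_1+\lambda_2&p_2\lambda_1-p_1\lambda_2\\p_2\lambda_1-p_1\lambda_2&p_2^2\lambda_1+p_1^2\lambda_2\end{pmatrix}.
\]
\end{corollary}

\begin{proof}
We have $q_s=q_s(0)>0$. By \eqref{fluidHeads}, the independent Brownian motions $\xi_i$ have variance rates $2\lambda_i$. The matrix $\cM$ is stable, since its trace is negative and its determinant is $p_1\theta_1\mu_{2,2}+p_2\theta_2\mu_{1,2}>0$. The display is the Lyapunov equation for \eqref{Y}.
\end{proof}

For the rates simulated in \S11 of \cite{PW14}, this formula gives $3.39$ for the standard deviation of $\hat Q_s$. The approximation reported there is $3.41$, and the simulated values for $n=100$ and $400$ are $3.37$ and $3.38$, each within about $\pm0.14$. Those experiments, which use thresholds of order $n$ and report only queue lengths, cannot separate the two formulas.

\section{Proof of Theorem \ref{thMain}}\label{secProof}

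Besides Gronwall's inequality and the continuous mapping theorem, we use two standard facts.
\begin{enumerate}
\item[(F1)] A Markov jump process with finitely many transition types and bounded rates $\beta_\ell$ can be constructed so that the number of type-$\ell$ transitions in $[0,t]$ is $N_\ell(\int_0^t\beta_\ell\,ds)$. Here the $N_\ell$ are unit-rate Poisson processes, independent of each other and of the initial state \cite[Theorem 6.4.1]{EK86}.
\item[(F2)] The processes $\hat N_\ell^n(u)\equiv(N_\ell(nu)-nu)/\sqrt n$ converge jointly in distribution to independent standard Brownian motions \cite[Theorem 4.2]{PTW07}.
\end{enumerate}
We assume \eqref{pos} until \S\ref{secConverse}, and take $n$ large throughout.

\subsection{Representation up to a Stopping Time}

By Lemma~\ref{lmPi} and compactness, there are $\epsilon,\eta>0$ such that $\delta_+\le-2\epsilon$ and $\delta_-\ge2\epsilon$ on the set $K$ of points within distance $\eta$ of $x([0,T])$. Call a state \emph{regular} if both pools are full, $Z_{2,1}^n=0$, and
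\begin{equation}\label{regular}
|D^n|\le\sqrt n,\qquad X^n/n\in K,\qquad Q_1^n\ge1,\qquad Q_2^n\ge1.
\end{equation}
Let $\tau^n$ be the first time the state is not regular, and let $T^n\equiv T\wedge\tau^n$.

In a regular state, $D_{2,1}^n\le-D^n-k_{1,2}^n-k_{2,1}^n<0$ by Assumption~\ref{a3}. So the only possible transitions are those of Table~\ref{tab}. Each of them leaves both pools full and $Z_{2,1}^n=0$. These two properties hold at time 0 by Assumption~\ref{a5}, hence on all of $[0,\tau^n]$.

Stop the system at $\tau^n$ by setting all rates to zero from then on. Lemma~\ref{lmLinear} will show that this does not affect the limit. The rates are now bounded by $Cn$ for a constant $C$. By (F1), the number of type-$\ell$ transitions is $n\Lambda_\ell^n+\sqrt n\,W_\ell^n$, where
\[
\Lambda_\ell^n(t)\equiv\frac1n\int_0^t\beta_\ell^n\,ds,\qquad W_\ell^n\equiv\hat N_\ell^n\circ\Lambda_\ell^n .
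\]
Each $\Lambda_\ell^n$ is Lipschitz with constant $C$, so (F2) shows that each sequence $W_\ell^n$ is C-tight. Define $W_{ij}^n$ and $\xi^n$ from these processes as in \eqref{xi}.

\subsection{State-Space Collapse}

\begin{lemma}[SSC]\label{lmSSC}
We have $\|\hat D^n\|_{T^n}\Ra0$.
\end{lemma}

\begin{proof}
The jumps of $D^n$ are at most $J\equiv\max(1,r)$ in size. Let $\omega^n(h)\equiv J\sum_\ell w(W_\ell^n,h)$. By Table~\ref{tab} and Assumption~\ref{a1}, the drift of $D^n$ in a regular state is $n\delta_+(X^n/n)+o(n)\le-n\epsilon$ if $D^n>0$, and $n\delta_-(X^n/n)+o(n)\ge n\epsilon$ if $D^n\le0$. The error terms are uniform in the state.

Fix $t\le T^n$, and let $s$ be the earliest time such that $\chi^n$ is constant on $[s,t]$. Either $s=0$, or $\chi^n$ changes at $s$ and then $|D^n(s)|\le J$. On $[s,t]$ the process $|D^n|$ equals $D^n$ throughout or $-D^n$ throughout, so
\[
|\hat D^n(t)|\le|\hat D^n(s)|-\epsilon\sqrt n\,(t-s)+\omega^n(t-s).
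\]
Given $h>0$, consider separately $t-s\le h$ and $t-s>h$ to get
\[
\|\hat D^n\|_{T^n}\le\frac{|D^n(0)|+J}{\sqrt n}+\omega^n(h)+\big(\omega^n(T)-\epsilon h\sqrt n\big)^+.
\]
The first and last terms tend to zero in probability as $n\to\infty$. Now let $h\downarrow0$ and use the C-tightness of the $W_\ell^n$.
\end{proof}

\subsection{The Head Counts}

\begin{lemma}[linear representation]\label{lmLinear}
We have $P(\tau^n\le T)\to0$ and $\|X^n/n-x\|_T\Ra0$. Moreover, on $[0,T]$,
\begin{equation}\label{Yn}
Y^n(t)=Y^n(0)+\int_0^t\cM Y^n(s)\,ds+\cP\xi^n(t)+o_P(1),
\end{equation}
and $Y^n$ is C-tight.
\end{lemma}

\begin{proof}
By Table~\ref{tab}, the types $i2+$ and $i2-$ have the same effect on $Q_1^n+Z^n$, and the same effect on $Q_2^n-Z^n$. Their rates add up to $\mu_{i,2}Z_{i,2}^n$, so $\chi^n$ drops out of the equations for these two processes. Subtract \eqref{fluidHeads} for $x^n$ and use Assumption~\ref{a1}. For $t\le T^n$ this gives
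\begin{equation}\label{heads}
\begin{aligned}
(\hat Q_1^n+\hat Z^n)(t)&=(\hat Q_1^n+\hat Z^n)(0)-\int_0^t(\theta_1\hat Q_1^n+\mu_{1,2}\hat Z^n)\,ds+\xi_1^n(t)+o(1),\\
(\hat Q_2^n-\hat Z^n)(t)&=(\hat Q_2^n-\hat Z^n)(0)-\int_0^t(\theta_2\hat Q_2^n-\mu_{2,2}\hat Z^n)\,ds+\xi_2^n(t)+o(1).
\end{aligned}
\end{equation}
By \eqref{shift}, $\hat Q_1^n-r\hat Q_2^n=\hat D^n$. Equivalently,
\begin{equation}\label{split}
\hat Q_1^n=p_1\hat Q_s^n+p_2\hat D^n,\qquad\hat Q_2^n=p_2\hat Q_s^n-p_2\hat D^n .
\end{equation}
Multiply the system \eqref{heads} by $\cP$. Its left side becomes $(\hat Q_s^n,\hat Z^n+p_2\hat D^n)$. Substituting \eqref{split} on the right gives \eqref{Yn} on $[0,T^n]$, with an error bounded by a constant times $\|\hat D^n\|_{T^n}$, plus $o(1)$. By Lemma~\ref{lmSSC} that error tends to zero in probability.

Gronwall's inequality now shows that $\|Y^n\|_{T^n}$ is stochastically bounded. By \eqref{split}, so are the $\|\hat Q_i^n\|_{T^n}$. Since $x^n\to x$ uniformly, $\|X^n/n-x\|_{T^n}\Ra0$.

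If $\tau^n\le T$, one of the conditions in \eqref{regular} fails at time $T^n$. Then
\[
\|\hat D^n\|_{T^n}>1,\quad\text{or}\quad\|X^n/n-x\|_{T^n}>\eta,\quad\text{or}\quad\|\hat Q_i^n\|_{T^n}\ge\sqrt n\min_{t\le T}q_i^n(t)\ \text{ for some }i.
\]
Each of these events has probability tending to zero, the last by \eqref{pos} and $q_1^n\ge rq_2^n$. So $P(\tau^n\le T)\to0$, and $T^n$ may be replaced by $T$ in all the estimates. Finally, each term on the right of \eqref{Yn} is C-tight.
\end{proof}

\subsection{The Averaging Principle}

Let $\hat L^n(t)\equiv\sqrt n\int_0^t(\chi^n(s)-\pi_s^n)\psi_s^n\,ds$. Integration by parts gives
\begin{equation}\label{In}
\hat I^n(t)=\frac{\hat L^n(t)}{\psi_t^n}+\int_0^t\hat L^n(s)\frac{\dot\psi_s^n}{(\psi_s^n)^2}\,ds .
\end{equation}

\begin{lemma}[AP]\label{lmAP}
For every C-tight sequence $f^n$, we have $\int_0^\cdot(\chi^n(s)-\pi_s)f^n(s)\,ds=o_P(1)$. Moreover,
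\begin{equation}\label{Ln}
\hat L^n(t)=\hat Z^n(t)-\hat Z^n(0)+\int_0^t[\pi_s\mu_{2,2}+(1-\pi_s)\mu_{1,2}]\hat Z^n(s)\,ds-W_{22+}^n(t)+W_{12-}^n(t)+o_P(1).
\end{equation}
\end{lemma}

\begin{proof}
Only the types $22+$ and $12-$ change $Z^n$. Writing $Z^n=nz^n+\sqrt n\hat Z^n$, we find that before $\tau^n$ its drift is
\[
\beta_{22+}^n-\beta_{12-}^n=n(\chi^n\psi^n-\mu_{1,2}z^n)-\sqrt n\,[\chi^n\mu_{2,2}+(1-\chi^n)\mu_{1,2}]\hat Z^n+o(\sqrt n).
\]
Subtract $n\dot z^n=n(\pi^n\psi^n-\mu_{1,2}z^n)$, integrate, and divide by $\sqrt n$. The result is \eqref{Ln} with $\chi^n(s)$ in place of $\pi_s$.

By Lemma~\ref{lmLinear}, that identity shows that $\hat L^n=O_P(1)$. Then $\hat I^n=O_P(1)$ by \eqref{In}. Hence $F^n(t)\equiv\int_0^t(\chi^n(s)-\pi_s)\,ds$ satisfies
\[
\|F^n\|_T\le\|\hat I^n\|_T/\sqrt n+T\|\pi^n-\pi\|_T\Ra0 .
\]
Approximating $f^n$ by the step function $f^n(h\lfloor s/h\rfloor)$ gives
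\[
\Big\|\int_0^\cdot(\chi^n-\pi)f^n\,ds\Big\|_T\le T\,w(f^n,h)+2(1+T/h)\,\|f^n\|_T\,\|F^n\|_T .
\]
Let $n\to\infty$ and then $h\downarrow0$ to obtain the first claim. Taking $f^n=\hat Z^n$ then lets us replace $\chi^n(s)$ by $\pi_s$, which proves \eqref{Ln}.
\end{proof}

\subsection{Convergence of the Seventeen Processes}

We have $\|\Lambda_\ell^n-\Lambda_\ell\|_T\Ra0$ for every $\ell$. For the first five types this follows from $\|X^n/n-x\|_T\Ra0$. For the other four, apply also Lemma~\ref{lmAP} with $f^n=Z_{i,2}^n/n$. Since $\hat N_\ell^n$ is C-tight, $W_\ell^n=\hat N_\ell^n\circ\Lambda_\ell+o_P(1)$. By (F1) and (F2),
\begin{equation}\label{drive}
\big(Y^n(0),(W_\ell^n)_\ell\big)\Ra\big(Y(0),(W_\ell)_\ell\big),
\end{equation}
with $Y(0)$ independent of the $B_\ell$.

It remains to see that each process in \eqref{scaled} is, up to $o_P(1)$, a fixed linear function of the left side of \eqref{drive} that is continuous in the uniform norm. The equation $y=f+\int_0^\cdot\cM y\,ds$ has the unique solution
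\[
y(t)=f(t)+\int_0^t\cM e^{\cM(t-s)}f(s)\,ds,
\]
so \eqref{Yn} settles $Y^n$. Lemma~\ref{lmSSC} and \eqref{split} settle $\hat D^n$ and $\hat Q_i^n$. On the event $\{\tau^n>T\}$, Table~\ref{tab} and Assumption~\ref{a1} give
\begin{gather*}
\hat Z_{1,1}^n=o(1),\qquad\hat Z_{2,1}^n=0,\qquad\hat Z_{2,2}^n=-\hat Z^n+o(1),\qquad\hat A_i^n=W_{ai}^n+o(1),\\
\hat U_i^n=W_{ui}^n+\theta_i\int_0^\cdot\hat Q_i^n\,ds,\qquad\hat S_{i,j}^n=W_{ij}^n+\mu_{i,j}\int_0^\cdot\hat Z_{i,j}^n\,ds .
\end{gather*}
Finally, \eqref{Ln} and \eqref{In} settle $\hat I^n$, because $(\psi^n,\dot\psi^n)\to(\psi,\dot\psi)$ uniformly. The limit in \eqref{drive} has continuous paths, so the continuous mapping theorem gives joint convergence to \eqref{Y}--\eqref{L}.

\subsection{Necessity of Condition \eqref{pos}}\label{secConverse}

If \eqref{pos} fails, then along a subsequence there are times $t_n\to t\in[0,T]$ and a constant $c$ with $\sqrt n\,q_2^n(t_n)\le c$. Since $q_2(0)>0$, we have $t>0$. Queues are nonnegative, so $\hat Q_2^n(t_n)\ge-c$. The asserted convergence would then give $p_2\hat Q_s(t)\ge-c$ almost surely. But
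\[
Y(t)=e^{\cM t}Y(0)+\int_0^te^{\cM(t-s)}\cP\,d\xi(s).
\]
The last term is independent of $Y(0)$. It is a nondegenerate normal vector, because $\cP$ is invertible and the $\xi_i$ are independent with variance rates at least $\lambda_i$. So $\hat Q_s(t)$ is not bounded below, a contradiction. This completes the proof of Theorem~\ref{thMain}. \qed

\section{Proof of Proposition \ref{prFalse}}\label{secFalse}

(a) Since $q_1=rq_2$, centering at $x$ gives $\hat Q_1^n-r\hat Q_2^n-\hat D^n=k_{1,2}^n/\sqrt n$. This tends to infinity by Assumption~\ref{a3}.

\medskip\noindent
(b) Let all the $\mu_{i,j}$, all the $\theta_i$ and both ratios equal 1. Take
\[
m_1^n=m_2^n=n,\qquad\lambda_1^n=3n,\qquad\lambda_2^n=2n,\qquad k_{1,2}^n=k_{2,1}^n=2c_n,\qquad c_n=\lceil n^{2/3}\rceil .
\]
Start with full pools, $Z_{2,1}^n(0)=0$ and
\[
X^n(0)=\big(\lceil3n/2\rceil+c_n,\ \lceil3n/2\rceil-c_n,\ \lceil n/2\rceil\big).
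\]
At $x(0)=(3/2,3/2,1/2)$ we have $\psi=1$ and $\delta_\pm=\mp1$. The FTSP there is a birth-and-death process that drifts toward the origin from both sides. So $x(0)\in\bA$, $\pi=1/2$, and \eqref{ode} shows that $x$ is constant. All the hypotheses hold, with $a_n=n/4$, $D^n(0)=0$ and $Y(0)=0$.

Every customer leaves at rate 1, whether waiting or in service. Whatever the routing, the head count $H_i^n\equiv Q_i^n+Z_{i,1}^n+Z_{i,2}^n$ is therefore an $M/M/\infty$ queue, and $H_i^n(0)=n\lambda_i+o(n)$. For $t>0$, $H_i^n(t)$ is the sum of a binomial variable with parameters $(H_i^n(0),e^{-t})$ and an independent Poisson variable with mean $n\lambda_i(1-e^{-t})$. Hence $(H_i^n(t)-EH_i^n(t))/\sqrt n$ has a normal limit with variance $\lambda_i(1-e^{-2t})$. The two variances are in the ratio $3:2$.

Suppose that some deterministic centering gave the limit in (b). By \eqref{states}, the centered and scaled head counts would converge to $\frac12\hat Q_s(t)+\hat Z(t)$ and $\frac12\hat Q_s(t)-\hat Z(t)$. A change of centering does not change the variance of a limit, so these two variables would have different variances. However, the first row of \eqref{Y} and equation \eqref{L} read here
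\[
d\hat Q_s=-\hat Q_s\,dt+d(\xi_1+\xi_2),\qquad d\hat Z=-\hat Z\,dt+d(W_{22+}-W_{12-}+\hat L).
\]
Under \eqref{PW}, the two noises have covariance rate $v_{12-}-v_{22+}=\frac14-\frac14=0$. So $\hat Q_s(t)$ and $\hat Z(t)$ are uncorrelated, and $\frac12\hat Q_s(t)\pm\hat Z(t)$ have equal variances. This is a contradiction. \qed

\begin{remark}[where the original argument fails]
Lemma 2 of \cite{PW14} drops the threshold from the queue difference. The proof of Lemma 9 there replaces $X^n/n$ by $x$ in the parameters of the FTSP, but a perturbation of order $n^{-1/2}$ already contributes a term of order one to $\hat I^n$. The proof of Lemma 11 infers from $\hat D^n\Ra0$ that conditioning on $\hat D^n$ has asymptotically no effect on $\hat I^n$. That inference is invalid: $\hat I^n$ is a function of $\hat D^n$ for every $n$.
\end{remark}

\section{Conclusions}

Because the fast process is a linear function of the state, its effect can be removed by a linear change of variables. The limit equation \eqref{Y} then has a constant drift matrix and involves no characteristic of the FTSP.

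The proof does not use Assumption~\ref{a2}, and it uses Assumption~\ref{a4} only in setting up the FTSP. It is also unchanged if $k_{1,2}^n$ is replaced by 0, as in the version of the control in \cite{PW11} that drops the threshold once sharing has begun. In that version $x^n=x$, so the original centering is correct, but the limit is still that of Theorem~\ref{thMain}.

\end{document}
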